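# A Thermal Method of State Selection for Quantum Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce the *thermal state selection method*, an extension of the recursive stochastic state selection method of Munehisa and Munehisa. It selects basis states by the diagonal of a Boltzmann operator instead of by the amplitudes of an intermediate state. With $K$ selected states, we prove that the normalized variance for the $L$-th power is at most $(1+4e^{S(\beta)}/K)^{L-1}-1$, whatever the signs of the matrix elements. Here $S(\beta)$ is the thermal entropy.

We then make the selection deterministic and regenerate the states instead of storing them. For $N$ spins in $d\ge2$ dimensions, this gives the ground state energy and low-temperature correlations to inverse-polynomial accuracy with *polynomial memory*. The time is $\exp[O((\beta N^{1-1/d}+S(\beta))\ln N)]$ at the best $\beta\ge\ln N$, which the method finds by itself.

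Under the $T^2$ entropy law expected for the triangular Heisenberg antiferromagnet, the time is $\exp[O(N^{2/3}\ln N)]$. Only the running time depends on this law. We also prove that approximating the ground state vector of this model requires exponentially many basis states.

**Keywords:** quantum spin, state selection, sign problem, thermal entropy, polynomial memory, triangular lattice

## 1. Introduction

The recursive stochastic state selection (RSSS) method [1] evaluates high powers of a Hamiltonian with limited memory. It discards basis states at random, without bias, using probabilities taken from the current state. For the triangular antiferromagnet it reduced the variances enough to estimate the energy of 36 spins. No bound on the variance of the powers was proved, and the authors guessed that the cost would still grow like $2^N$.

Related selections underlie full configuration interaction Monte Carlo [2] and fast randomized iteration [3]. For general signs, the error bounds of ref. 4 grow with powers of the largest absolute column sum of the matrix. Recent guarantees for deterministic truncation [5,6] avoid this growth, but need a good trial state and a ground state that is nearly sparse or has a small sum of absolute amplitudes. We shall see that the triangular antiferromagnet has no such ground state.

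Tensor networks offer another route. The representation of ref. 7, contracted recursively as in ref. 8, gives $\mathrm{Tr}\,e^{-\tau H}$ with polynomial memory. Its time is exponential in $\tau N^{1-1/d}$, up to logarithms, so it is subexponential only for $\tau\ll N^{1/d}$. Subexponential algorithms for general local Hamiltonians have recently appeared, for a fixed temperature or an energy error proportional to $N$ [9]. Accurate ground states can be computed for chains with few low-lying levels [10], and for frustration-free two-dimensional systems with a uniform gap [11]. The latter algorithm uses subexponential memory, and ref. 11 asks whether this can be made polynomial.

Here we introduce the *thermal state selection* (TSS) method, in which the number of selected states is governed by the thermal entropy. It reaches any polynomially large $\tau$ with polynomial memory, and needs no gap, trial state or sign condition. We know of no published method in $d\ge2$ that gives the energy to inverse-polynomial accuracy in subexponential time under an entropy condition alone.

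Several ingredients are known:

- The selection rule is length-squared sampling of matrix columns [12]. Related low-rank methods have been applied to quantum problems [13].
- The same distribution, and its generation one spin at a time, occur in thermal and tensor network sampling [14].
- We use pairwise independence [15] to remove randomness, and Savitch's recursion [16] to save memory.
- Conditions on the specific heat were used to bound entanglement in ref. 17.

Section 2 recalls the RSSS method and its limitation. Section 3 defines the TSS method, and section 4 bounds its variance. Section 5 derives the polynomial-memory algorithm, and section 6 discusses the results. Two appendices contain the remaining proofs.

## 2. Recursive Stochastic State Selection Method

Let $|\psi\rangle=\sum_x c_x|x\rangle$ be a normalized state, where $x\in\{0,1\}^N$ lists the $z$ components of the spins. We write $\langle\!\langle\cdot\rangle\!\rangle$ for statistical averages. A *random choice matrix* is a matrix $M=\mathrm{diag}(\eta_x)$ with $\langle\!\langle\eta_x\rangle\!\rangle=1$ and few non-zero entries.

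The RSSS method inserts such a matrix before each multiplication by the Hamiltonian. It keeps $|x\rangle$ with probability $\pi_x=\min(1,|c_x|/\epsilon)$, where $c_x$ belongs to the current state, and then sets $\eta_x=1/\pi_x$. This minimizes a weighted sum of the mean number of kept states and the mean of
$$g^2=\|(M-1)\psi\|^2 .$$

Consider any random choice matrix with $\Pr(\eta_x\ne0)=\pi_x$ and $\sum_x\pi_x\le K$. The Cauchy–Schwarz inequality gives first $\langle\!\langle\eta_x^2\rangle\!\rangle\ge1/\pi_x$, and then
$$\langle\!\langle g^2\rangle\!\rangle\ge\frac1K\Big(\sum_x|c_x|\Big)^2-1. \tag{1}$$
Appendix B proves that $(\sum_x|c_x|)^2\ge2^{N/288}$ for every ground state of the triangular antiferromagnet. Thus no choice of probabilities, and no correlation among the $\eta_x$, keeps $\langle\!\langle g^2\rangle\!\rangle$ bounded with subexponential $K$.

We therefore give up approximating the vector. We ask only that $M$ act like the identity *between two Boltzmann operators*.

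## 3. Thermal State Selection Method

Consider $N=\ell^d$ spins $1/2$ on an open or periodic lattice, with fixed $d\ge2$, and put $W=\ell^{d-1}$. The Hamiltonian is
$$H=\sum_b h_b,\qquad\|h_b\|\le1,$$
where $b$ runs over $N_b=O(N)$ pairs of sites within a fixed distance of each other. The triangular antiferromagnet has $d=2$ and $h_b=\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j/4$.

Let $E_0$ be the lowest eigenvalue, and define
$$Z(\beta)=\mathrm{Tr}\,e^{-\beta H},\qquad\rho_\beta=e^{-\beta H}/Z(\beta),\qquad S(\beta)=-\mathrm{Tr}\,\rho_\beta\ln\rho_\beta .$$
The entropy $S(\beta)$ is non-increasing in $\beta$.

We use the Schatten norms $\|X\|_s=(\mathrm{Tr}|X|^s)^{1/s}$. A *product operator* is a tensor product of one-site matrices. All input numbers have rational real and imaginary parts with polynomially many digits. Memory is counted in bits, and "polynomial" refers to $N$.

We need a computable approximation to $e^{-\beta H/2}$. The following variant of the constructions in refs. 7 and 8 is proved in Appendix A.

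**Lemma 1.** *Let $\beta>0$ and $0<\delta\le1/20$, with $\beta$ and $1/\delta$ polynomially bounded. There is an explicit operator $A$ such that*
$$\|A-e^{-\beta H/2}\|_s\le\delta\,\|e^{-\beta H/2}\|_s\qquad(1\le s\le\infty). \tag{2}$$
*For product operators $O_1,O_2$, the traces*
$$\mathrm{Tr}(O_1A^\dagger O_2A),\qquad\mathrm{Tr}(O_1A^\dagger A\,O_2A^\dagger A) \tag{3}$$
*can be computed exactly with polynomial memory in time $\exp[O(W(\beta+\ln N)\ln N)]$.*

Define
$$Q=A^\dagger A,\qquad\lambda=\|Q\|,\qquad R=\frac{(\mathrm{Tr}\,Q)^2}{\mathrm{Tr}\,Q^2}.$$
The number $R$ is computable from (3). We have $\mathrm{Tr}\,Q^2\le\lambda\,\mathrm{Tr}\,Q$. Combining this with (2) for $s=2$ and $s=4$, we obtain
$$\frac{\mathrm{Tr}\,Q}{\lambda}\le R\le\Big(\frac{1+\delta}{1-\delta}\Big)^4\frac1{\mathrm{Tr}\,\rho_\beta^2}\le2e^{S(\beta)}. \tag{4}$$
The last step uses Jensen's inequality, $-\ln\mathrm{Tr}\,\rho_\beta^2\le S(\beta)$.

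For a string $x$ of length $j\le N$, let $P_x$ project onto the configurations that begin with $x$. Put $t(x)=\mathrm{Tr}(P_xQ)$. Then $t(x)=t(x0)+t(x1)$ for $j<N$, and $t(x)=0$ implies $AP_x=0$. Fix a prime $K\ge4N$. We select $K$ basis states $x_0,\dots,x_{K-1}$ as follows.

**(a)** When $t(x)>0$, round the smaller of $t(x0)/t(x)$ and $t(x1)/t(x)$ up to a multiple of $1/K$. Replace the other ratio by the complement. Call the results $\pi(0|x)$ and $\pi(1|x)$, and let $p(x)$ be the product of these probabilities along the string $x$.

**(b)** For each site $j$, draw an independent uniform *seed* $(u_j,v_j)\in\{0,\dots,K-1\}^2$. Build $x_a$ recursively. If its first $j-1$ spins form the string $x$, its $j$-th spin is $0$ when
$$(u_ja+v_j)\bmod K<K\pi(0|x),$$
and is $1$ otherwise.

**(c)** With $x_a^{(j)}$ denoting the first $j$ spins of $x_a$, set
$$M_j=\frac1K\sum_{a=0}^{K-1}\frac{P_{x_a^{(j)}}}{p(x_a^{(j)})},\qquad M_0=1,\qquad M=M_N . \tag{5}$$

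The matrix $M$ is diagonal and has at most $K$ non-zero entries. We record three properties.

First, rounding multiplies each ratio by a factor of at least $1-2/K$. Since $(1-2/K)^N\ge1/2$,
$$\frac{t(x)}{p(x)}\le2\,\mathrm{Tr}\,Q\qquad\text{whenever }t(x)>0. \tag{6}$$

Second, for $a\ne a'$ the residues $u_ja+v_j$ and $u_ja'+v_j$ are independent and uniform. Hence the $x_a$ are pairwise independent with law $p$, and $\langle\!\langle AMA^\dagger\rangle\!\rangle=AA^\dagger$.

Third, each $x_a$ can be regenerated from $a$ and the $N$ seeds by evaluating $O(N)$ traces. The selected states need not be stored.

## 4. Examination of the Variance

For a normalized trial state, define
$$E(L)=\langle\psi|Q^L|\psi\rangle,\qquad E_\eta(L)=\langle\psi|QM^{(L-1)}Q\cdots M^{(1)}Q|\psi\rangle,$$
where the $M^{(i)}$ are independent copies of $M$. For a product trial state, $E_\eta(L)$ involves only matrix elements of the form (3). By (2), $Q^L$ differs from $e^{-L\beta H}$ by at most $(1+\delta)^{2L}-1$ in relative operator norm.

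**Theorem 1.** *The estimator is unbiased, $\langle\!\langle E_\eta(L)\rangle\!\rangle=E(L)$, and*
$$\langle\!\langle\,|E_\eta(L)-E(L)|^2\rangle\!\rangle\le\Big[\Big(1+\frac{2R}{K}\Big)^{L-1}-1\Big]\lambda^{2L-2}E(1)^2. \tag{7}$$

*Proof.* Fix a vector $\phi$. Then $AMA^\dagger\phi$ is the mean of $K$ pairwise independent vectors, each with average $AA^\dagger\phi$. Since $\|A|x\rangle\|^2=t(x)$, eqs. (6) and (4) give
$$\langle\!\langle\|A(M-1)A^\dagger\phi\|^2\rangle\!\rangle\le\frac1K\sum_{x:\,t(x)>0}\frac{t(x)}{p(x)}|\langle x|A^\dagger|\phi\rangle|^2\le\frac{2\,\mathrm{Tr}\,Q}{K}\|A^\dagger\phi\|^2\le y\lambda^2\|\phi\|^2, \tag{8}$$
where $y=2R/K$.

Put $\phi_0=A\psi$ and $\phi_i=AM^{(i)}A^\dagger\phi_{i-1}$. Then $E_\eta(L)=\langle\phi_0|\phi_{L-1}\rangle$. Independence gives $\bar\phi_i\equiv\langle\!\langle\phi_i\rangle\!\rangle=(AA^\dagger)^i\phi_0$, which proves unbiasedness. Moreover,
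$$\phi_i-\bar\phi_i=AA^\dagger(\phi_{i-1}-\bar\phi_{i-1})+A(M^{(i)}-1)A^\dagger\phi_{i-1}.$$
The last term has zero average for fixed $\phi_{i-1}$. Therefore $s_i=\langle\!\langle\|\phi_i-\bar\phi_i\|^2\rangle\!\rangle$ obeys, by (8),
$$s_i\le\lambda^2s_{i-1}+y\lambda^2\big(s_{i-1}+\lambda^{2i-2}\|\phi_0\|^2\big),\qquad s_0=0 .$$
By induction, $s_i\le[(1+y)^i-1]\lambda^{2i}\|\phi_0\|^2$. The variance is at most $\|\phi_0\|^2s_{L-1}$, and $\|\phi_0\|^2=E(1)$. ∎

Since $E(1)\le\lambda$, the variance divided by $\lambda^{2L}$ is at most $(1+4e^{S(\beta)}/K)^{L-1}-1$. For $K\ge4Le^{S(\beta)}$ this is at most $8Le^{S(\beta)}/K$, which is linear in $L$. Neither the signs of $H$ nor the amplitudes of the ground state appear.

As in any power method, the relative error still depends on the overlap of the trial state. The next section removes this dependence by taking traces.

## 5. Further Calculations

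The seeds are short enough to be searched exhaustively, one site at a time. Define
$$D_j=\|A(M_j-1)A^\dagger\|_2^2=\mathrm{Tr}\big[(M_j-1)Q(M_j-1)Q\big].$$
By (5), $D_j$ is a linear combination of $O(K^2)$ traces of the form (3).

**Lemma 2.** *For any values of the first $j-1$ seeds, some value of the $j$-th seed satisfies*
$$D_j\le D_{j-1}+4(\mathrm{Tr}\,Q)^2/K .$$

*Proof.* Fix the first $j-1$ seeds and draw the $j$-th at random. The operators
$$Y_a=AP_{x_a^{(j)}}A^\dagger/p(x_a^{(j)})$$
are pairwise independent. Their mean is $AM_jA^\dagger$, and its statistical average is $AM_{j-1}A^\dagger$. Each $Y_a$ is positive semidefinite, so (6) gives $\|Y_a\|_2\le\mathrm{Tr}\,Y_a\le2\,\mathrm{Tr}\,Q$. Hence
$$\langle\!\langle D_j\rangle\!\rangle=D_{j-1}+\frac1{K^2}\sum_a\langle\!\langle\|Y_a-\langle\!\langle Y_a\rangle\!\rangle\|_2^2\rangle\!\rangle\le D_{j-1}+\frac{4(\mathrm{Tr}\,Q)^2}{K}.$$
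Some seed does at least as well as the average. ∎

We now state the main result.

**Theorem 2.** *Let $\tau>0$ and $0<\varepsilon\le1$, with $\tau$ and $1/\varepsilon$ polynomially bounded. Let $O$ be a product operator with $\|O\|\le1$. A deterministic algorithm computes $\mathrm{Tr}(Oe^{-\tau H})$ within $\varepsilon Z(\tau)$, using polynomial memory and time*
$$\exp\Big[O\Big(\ln N\,\min_{\beta\ge\ln N}\{\beta N^{1-1/d}+S(\beta)\}\Big)\Big]. \tag{9}$$
*The algorithm is given no information about $S$. The constants depend only on $d$, the interaction range and the polynomial bounds.*

*Proof.* Let $m_0$ be the largest power of two with $\tau/m_0\ge\ln N$. If $\tau<\ln N$, take $m_0=1$. Put $\delta=\varepsilon/(20m_0)$. The algorithm has three steps.

**(a)** For $m=m_0,m_0/2,\dots,1$, put $\beta=\tau/m$ and compute $R$. Stop as soon as $R\le3^{\lceil\beta W\rceil+1}$ or $m=1$. If $m=1$, return $\mathrm{Tr}(A^\dagger OA)$.

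**(b)** Otherwise let $K$ be the least prime not below $5NR^2/\delta^2$. For $j=1,\dots,N$, try all $K^2$ values of the $j$-th seed and keep one that minimizes $D_j$.

**(c)** With $B=AMA^\dagger$, return $\mathrm{Tr}(OB^m)$.

*Accuracy.* Hölder's inequality and (2) with $s=2m$ give
$$\|AA^\dagger-e^{-\beta H}\|_m\le[(1+\delta)^2-1]\,\|e^{-\beta H}\|_m. \tag{10}$$
This settles the case $m=1$.

Let $m\ge2$. Since $D_0=0$, Lemma 2 and (4) give
$$D_N\le4NR^2\lambda^2/K\le\tfrac45\delta^2\lambda^2 .$$
We use only $D_N\le\delta^2\lambda^2$, leaving room for rounding. It follows that
$$\|B-AA^\dagger\|_m\le\|B-AA^\dagger\|_2\le\delta\lambda\le\delta\|AA^\dagger\|_m .$$
Together with (10), this yields
$$\|B-e^{-\beta H}\|_m\le[(1+\delta)^3-1]\,\|e^{-\beta H}\|_m .$$
Expand $B^m$ about $e^{-m\beta H}$ and apply Hölder's inequality to each term. Since $\|e^{-\beta H}\|_m^m=Z(\tau)$,
$$\|B^m-e^{-\tau H}\|_1\le[(1+\delta)^{3m}-1]\,Z(\tau)\le\tfrac12\varepsilon Z(\tau). \tag{11}$$

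*Evaluation.* Put $w_a=1/(Kp(x_a))$, and define the $K\times K$ matrix $G_{aa'}=w_a\langle x_a|Q|x_{a'}\rangle$. From $B^m=A(MQ)^{m-1}MA^\dagger$ we get
$$\mathrm{Tr}(OB^m)=\sum_{a,a'}(G^{m-1})_{aa'}\,w_{a'}\langle x_{a'}|A^\dagger OA|x_a\rangle. \tag{12}$$
We never store $G$. Its entries are recomputed from the seeds, and entries of its powers are obtained recursively from
$$(G^k)_{aa'}=\sum_{a''}(G^{\lfloor k/2\rfloor})_{aa''}(G^{\lceil k/2\rceil})_{a''a'} .$$
The recursion has depth at most $\log_2m$. Each level holds only a few indices and a partial sum. An entry of $G^{m-1}$ requires at most $(2K)^{\log_2m}$ entries of $G$.

*Time.* Fix any $\beta_0\ge\ln N$, and put $\beta_*=\max\{\beta_0,S(\beta_0)/W\}$. For $\beta\ge\beta_*$, eq. (4) and the monotonicity of $S$ give $R\le2e^{\beta W}$, so step (a) stops. Its first value of $\beta$ is below $2\ln N$, and the values double. Hence every value used is below $2\beta_*$.

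Each trace therefore takes time $\exp[O(\beta_*W\ln N)]$, and $\ln K=O(\beta_*W)$. Step (b) uses polynomially many times $K^4$ traces. Step (c) uses $K^{O(\ln N)}$ traces. Since $\beta_*W\le\beta_0W+S(\beta_0)$, the total time is (9).

*Memory and rounding.* The traces, $R$ and the probabilities $\pi$ are exact rational numbers of polynomial length. Since $R\le2^N$, the indices and seeds have $O(N)$ digits each.

The quantities $D_j$ and (12) are sums of at most $e^{\mathrm{poly}(N)}$ terms. Each term is a product of polynomially many numbers of modulus at most $e^{\mathrm{poly}(N)}$. Also $\lambda$ and $Z(\tau)$ are at least $e^{-\mathrm{poly}(N)}$. Fixed-point arithmetic with polynomially many digits thus adds less than $\delta^2\lambda^2/5$ to the bound on $D_N$, and less than $\varepsilon Z(\tau)/2$ to the error. ∎

We apply this to the three kinds of quantity studied in ref. 1. In each case the memory is polynomial and the time is (9).

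**Ground state energy.** We have $e^{-\tau E_0}\le Z(\tau)\le2^Ne^{-\tau E_0}$. Compute $\tilde Z$ within $Z(\tau)/2$ for $\tau=\lceil(N+1)/\varepsilon\rceil$. Then
$$|E_0+\tau^{-1}\ln\tilde Z|\le(N+1)\ln2/\tau\le\varepsilon .$$
This is an error in the total energy, and it may be any inverse polynomial.

**Static structure factor.** It is a linear combination of $O(N^2)$ product operators, so Theorem 2 gives its thermal value at any polynomially bounded $\tau$. Suppose the ground space is separated from the other levels by an inverse-polynomial gap $\gamma$. For $\tau\ge(N+\ln(1/\varepsilon))/\gamma$, the excited states carry weight at most $\varepsilon$. We then obtain the average over the ground states as well.

**Lowest energy with fixed $S_z$.** Suppose every $h_b$ commutes with the total $S_z$, and let $\Pi$ project onto one sector. The proof of (2) applies within that sector. By Vandermonde interpolation, $\Pi$ is a linear combination of the product operators $\mathrm{diag}(1,k)^{\otimes N}$ with $k=1,\dots,N+1$. Replacing $A$ by $A\Pi$ gives Theorem 2 with the partition function and entropy of the sector.

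We next evaluate (9) when the entropy follows a power law.

**Corollary.** *Let $\alpha>0$. Suppose that $S(\beta)=O(N\beta^{-\alpha}+\beta W)$ at the single value $\beta=N^{1/(d(\alpha+1))}$. Then the time is*
$$\exp\big[O\big(N^{1-\alpha/(d(\alpha+1))}\ln N\big)\big].$$

Indeed, at this $\beta$ both $N\beta^{-\alpha}$ and $\beta W$ equal the stated power of $N$. Typical cases follow; the last is obtained from (9) with $\beta=O(\ln N)$.

| $d$ | Bound on the entropy per site | Logarithm of the time |
|---|---|---|
| 2 | $O(T^2)$ | $O(N^{2/3}\ln N)$ |
| 2 | $O(T)$ | $O(N^{3/4}\ln N)$ |
| 3 | $O(T^3)$ | $O(N^{3/4}\ln N)$ |
| 2 | $O(e^{-\gamma/T})$, fixed $\gamma>0$ | $O(N^{1/2}\ln^2N)$ |

Spin-wave theory for the three-sublattice order [18] places the triangular antiferromagnet in the first row. Within the time of that row, direct contraction reaches only $\tau\sim N^{1/6}$. The TSS method reaches every polynomial $\tau$.

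The hypothesis can be proved for some gapless interacting systems. Put $\Phi(\beta)=\ln Z(\beta)+\beta E_0\ge0$. Convexity gives $S(\beta)=\Phi-\beta\Phi'\le2\Phi(\beta/2)$, and a perturbation $V$ changes $\Phi$ by at most $2\beta\|V\|$. For $\ell$ decoupled open XY chains, the free-fermion solution gives
$$\Phi(\beta)=\ell\sum_{k=1}^{\ell}\ln\big(1+e^{-\beta|\cos(\pi k/(\ell+1))|}\big)=O(N/\beta+W).$$
The second row therefore holds unconditionally after adding any finite-range couplings, frustrated or not, with $\|V\|=O(\sqrt N)$.

## 6. Summary and Discussions

The RSSS probabilities minimize the error in the state vector, and for the triangular antiferromagnet this error can be controlled only with exponentially many states. The TSS probabilities control the error between two Boltzmann operators. The number of states is then set by the thermal entropy, and with enough states the variance bound is linear in the power $L$.

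The same selection can be made deterministic and regenerated on demand. This gives energies and correlations with guaranteed errors and polynomial memory, for every Hamiltonian of section 3.

Three limitations remain.

- We have not proved the $T^2$ law for the triangular antiferromagnet, so the subexponential time for that model is conditional. The error bounds and the memory bound are unconditional.
- The results are asymptotic, and we have made no numerical calculations. With the present constants the method should not be expected to compete with exact diagonalization at 36 or 48 sites.
- We do not claim that the exponent $2/3$ is optimal. The term $\beta W$ in (9) comes only from Lemma 1, and a cheaper evaluation of the traces (3) would lower it.

## Appendix A. The Operator $A$

We prove Lemma 1. Put
$$n=\lceil9(1+\beta)^2N_b^2/\delta\rceil,\qquad\theta=\frac{\beta}{2n},\qquad r=\lceil3\beta+\log_2(4N_b/\delta)\rceil .$$
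Fix an order of the bonds and define
$$T(z)=\prod_b(1-\theta z_bh_b).$$
Expand $T(z)^n$ in the variables $z_b$. Delete every monomial in which some $z_b$ has degree above $r$, and then set all $z_b=1$. The result is $A$.

**Error.** Let $X$ be a set of bonds. Take $|z_b|=2$ for $b\in X$ and $z_b=1$ otherwise, and write $T(z)=e^{-\theta H}(1+F)$. The first-order part of $F$ is $\theta\sum_b(1-z_b)h_b$. The higher orders have total norm at most $e^{3\theta N_b}-1-3\theta N_b$. Since $3\theta N_b\le1$,
$$\|F\|\le3\theta|X|+9\theta^2N_b^2,\qquad n\|F\|\le\tfrac32\beta|X|+\tfrac14\delta .$$

Put $\nu=\|e^{-\beta H/2}\|_s$, which equals $\|e^{-\theta H}\|_{ns}^n$. Hölder's inequality gives
$$\|T(z)^n\|_s\le e^{3\beta|X|/2+\delta/4}\,\nu. \tag{A1}$$
For empty $X$, expanding in $F$ gives in the same way
$$\|T(1)^n-e^{-\beta H/2}\|_s\le(e^{\delta/4}-1)\,\nu. \tag{A2}$$

For a polynomial $f(z)=\sum_kf_kz^k$ we have
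$$\sum_{k>r}f_k=\frac1{2\pi i}\oint_{|z|=2}\frac{f(z)\,dz}{z^{r+1}(z-1)} .$$
The norm of this sum is at most $2^{-r}\max_{|z|=2}\|f(z)\|_s$.

By inclusion–exclusion, $A-T(1)^n$ is a signed sum over non-empty sets $X$. The term for $X$ applies this integral to every variable in $X$, with the other variables set to $1$. Using (A1) and $2^{-r}e^{3\beta/2}\le\delta/(4N_b)$, we find
$$\|A-T(1)^n\|_s\le e^{\delta/4}\Big[\Big(1+\frac{\delta}{4N_b}\Big)^{N_b}-1\Big]\nu\le(e^{\delta/2}-e^{\delta/4})\,\nu .$$
Adding (A2) gives $(e^{\delta/2}-1)\nu\le\delta\nu$, which is (2).

**Traces.** Expand each $h_b$ in the 16 products of two Pauli or identity matrices. A term of $A$ is specified by one *label* on each bond. The label lists at most $r$ of the $n$ steps, with one such product for each. The number $\chi$ of labels satisfies
$$\ln\chi\le r\ln(16n+1)=O((\beta+\ln N)\ln N).$$
Each term is a product of bond weights times a product operator, whose factor at a site depends only on the labels of the adjacent bonds. A trace (3) is therefore a sum, over at most four labels per bond, of products of bond weights and one-site traces.

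First sum over the labels of the $O(W)$ bonds crossing a periodic boundary. Then proceed recursively. Given a box whose outgoing labels are fixed, halve its longest side and sum over the labels of the bonds that are cut. For each value of these labels, the two halves contribute independent factors.

A box with longest side $\rho$ has $O(\rho^{d-1})$ cut bonds, and its longest side is halved within $d$ cuts. Along any branch of the recursion, the numbers of cut bonds thus sum to $O(W)$. The depth is $O(\ln N)$, so the time is $\chi^{O(W)}$ times a polynomial.

Only the current labels and partial sums are stored. All terms have a common denominator of polynomial length, and their number and size are at most $e^{\mathrm{poly}(N)}$. Exact arithmetic therefore needs only polynomial memory. ∎

## Appendix B. Amplitudes on the Triangular Lattice

Consider the triangular antiferromagnet on an $\ell\times\ell$ torus with even $\ell\ge4$. For a normalized state put $q(x)=|c_x|^2$, and let $\mathcal H$ be the Shannon entropy of $q$ in bits. We show that
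$$\langle\psi|H|\psi\rangle\ge-\frac N4-3\sqrt{\frac{N\mathcal H}{2}}. \tag{B1}$$

The $N$ upward triangles partition the bonds, and each contributes at least $-1/4$ to the $zz$ part of $H$.

For a bond $b$, let $y$ denote the configuration of all other spins. Put $w_y=q(y,01)+q(y,10)$ and $u_y=q(y,01)/w_y$, omitting those $y$ with $w_y=0$. The transverse part of $h_b$ has an expectation of modulus at most $f_b/2$, where
$$f_b=\sum_y2w_y\sqrt{u_y(1-u_y)} .$$
The binary entropy satisfies $h_2(u)\ge4u(1-u)$. The Cauchy–Schwarz inequality then gives
$$f_b^2\le\sum_yw_yh_2(u_y)\le\mathcal H_b,$$
where $\mathcal H_b$ is the entropy of the two spins of $b$ conditioned on all the others.

The bonds split into six perfect matchings. Within one matching, $\sum_b\mathcal H_b\le\mathcal H$ by the chain rule, because conditioning reduces entropy. Hence $\sum_bf_b\le\sqrt{N\mathcal H/2}$ for each matching, and (B1) follows.

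A product of singlets has energy $-3N/8$, so $E_0\le-3N/8$. By (B1), every ground state has $\mathcal H\ge N/288$. Jensen's inequality gives
$$\Big(\sum_x|c_x|\Big)^2\ge2^{\mathcal H}\ge2^{N/288},$$
as used in section 2.

Likewise, any state with energy at most $E_0+N/16$ has $\mathcal H\ge N/1152$, and so has at least $2^{N/1152}$ non-zero coefficients. The cost bounds of refs. 5 and 6 are consequently exponential for this model in the basis of spin configurations. ∎
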